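\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Theorem \ref{thmmain} (Main Theorem, Part I)}
\newtheorem*{mainII}{Theorem \ref{thmmain} (Main Theorem, Part II)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\nF}{\overline{\mathfrak{F}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\id}{\mathrm{id}}
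\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{center}
\textbf{\large Universality and the Congruence Property for Homotopy Coherent\\[0.5ex] Mapping Class Group Actions from Modular Categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Schweigert and Woike attach to a modular category and a closed surface a Hochschild complex with a homotopy coherent projective action of the mapping class group. We determine which coherent actions arise in this way over $k=\overline{\mathbb{F}}_p$, in genus $g\ge2$ and for $p\nmid 2g-2$. Every bounded complex of finite-dimensional representations of a congruence quotient of the mapping class group is, up to shift, a direct summand of the Hochschild complex of the Drinfeld double of a finite group scheme. Conversely, for every modular category and every $p$, once the anomaly is cancelled, each truncation of the Hochschild complex is a summand of such a complex, and some congruence subgroup acts coherently trivially.

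In particular, the coherent action cannot be recovered from the action on homology. In genus two and odd characteristic, every coherent action with finite-dimensional homology occurs. In higher genus, the same assertion is equivalent to the congruence subgroup property together with Serre's goodness at $p$.

For the proof, we express the complex of a closed surface as a homotopy colimit of Lyubashenko's representations over framed configuration spaces.
\end{abstract}

\tableofcontents

\section{Introduction and summary}
Modular categories are a principal source of representations of mapping class groups. When the category is not semisimple, Lyubashenko's representations \cite{lyu} form only the bottom layer of the structure. Lentner, Mierach, Schweigert and Sommerh\"auser found actions on Ext groups in all degrees \cite{lmss}, and Schweigert and Woike lifted these to chain level \cite{sw}, after treating the torus in \cite{swtorus}. For a modular category $\C$ and a closed surface $\Sigma$ of genus $g$, they construct a chain complex $\FF_\C(\Sigma)$, the \emph{conformal block}, with a projective action of the mapping class group $\Gamma$. It is equivalent to the Hochschild complex $CH(\C;M_{g-1})$ with coefficients in the bimodule $M_{g-1}(X,Y)=\C(X,Y\otimes\F^{\otimes(g-1)})$, where $\F$ is the canonical coend. The Hochschild complex thereby acquires a homotopy coherent action.

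A homotopy coherent action consists of the representations on the homology groups together with a tower of $k$-invariants in the cohomology of $\Gamma$. This raises two questions. Does the coherent action carry information that the action on homology does not? And which coherent actions come from modular categories? In this article we answer both for closed surfaces of genus $g\ge 2$ over $k=\overline{\F}_p$, provided that $p\nmid 2g-2$.

Let us fix the terminology. We view coherent actions as objects of the derived category $D(\Gamma)$ of $k[\Gamma]$-modules, and call an object \emph{finite} if its total homology is finite-dimensional. A \emph{congruence subgroup} of $\Gamma$ is a subgroup containing the kernel of $\Gamma\to\Out(F)$ for some finite characteristic quotient $F$ of $\pi_1(\Sigma)$. A \emph{congruence quotient} is a quotient by a normal congruence subgroup. A \emph{congruence complex} is a bounded complex of finite-dimensional representations of a congruence quotient.

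The first half of our result says that conformal blocks are universal for congruence complexes.

\begin{mainI}
Assume $p\nmid2g-2$. For every congruence complex $C$ in non-negative degrees there is a unimodular finite group scheme $G$ such that $C[1]$ is a direct summand, in $D(\Gamma)$, of the conformal block of the Drinfeld center of $\Rep G$.
\end{mainI}

The second half says that nothing else occurs. A general modular category yields only a projective action. We cancel the anomaly by passing to the \emph{normalized block}
\[
\nF_\C:=\FF_\C(\Sigma)\otimes H_0(\FF_\C(\Sigma))^*\in D(\Gamma)\ .
\]

\begin{mainII}
Let $p$ be arbitrary and $\C$ any modular category over $k$. Every truncation $\tau_{\le m}\nF_\C$ is a direct summand of a congruence complex. Moreover, there is a congruence subgroup over which all of $\nF_\C$ is equivalent to a complex with trivial action.
\end{mainII}

Hence, for $p\nmid 2g-2$, shifts of normalized blocks have exactly the same finite summands as congruence complexes. This has the following consequences for such $p$:
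\begin{itemize}
\item Every class in $H^n(Q;M)$, for $n\ge2$, a congruence quotient $Q$ and a finite-dimensional $Q$-module $M$, gives the $k$-invariant of a summand of some conformal block. In particular, the coherent action on $CH(\C;M_{g-1})$ is in general not formal (Corollary~\ref{corkinv}).
\item All finite objects of $D(\Gamma)$ occur if and only if $\Gamma$ has the congruence subgroup property and is good at $p$ in the sense of Serre. This is the case in genus two (Corollary~\ref{corall}).
\end{itemize}

These results relate to earlier work as follows:
\begin{itemize}
\item \emph{Drinfeld doubles of finite groups.} Their conformal blocks are described by chains on groupoids of bundles in \cite[Section~3.4]{sw}. The actions on homology are computed in \cite{lmss2}, where examples on the torus show that higher degrees contain representations absent in degree zero. Part~I extends this from representations to arbitrary complexes. Its proof uses non-reduced group schemes.
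\item \emph{Congruence properties.} Ng and Schauenburg proved that the torus representation of a semisimple complex modular category has an arithmetic congruence kernel \cite{ns}. Part~II is a chain level statement in higher genus, for the congruence topology defined by the surface group.
\item \emph{Three-dimensional extensions.} Negron obtains mapping class group actions on complexes from a derived three-dimensional field theory \cite{negron}. We work throughout with the actions of \cite{sw}.
\end{itemize}

The strategy is the following. In \cite{lmss}, the action on Ext groups is obtained by opening one hole in $\Sigma$ and labeling it with a projective resolution of the unit. We open arbitrarily many holes and show that $\FF_\C(\Sigma)$, with its coherent action, is the homotopy colimit of the resulting strict actions (Proposition~\ref{propdescent}). For Part~II, we show that the congruence kernel acts on blocks with boundary by scalars, and then descend to the closed surface using the goodness of surface braid groups. For Part~I, we encode $C$ in a nilpotent Lie algebra whose homology complex contains $C[1]$. A rigid covering of $\Sigma$ makes $\Gamma$ act on this Lie algebra, and a transfer splits off its homology complex from the conformal block.

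The transfer multiplies by $2-2g$, which is the reason for the hypothesis in Part~I. We do not know whether Part~I holds for $p\mid 2g-2$. We also make no claim in characteristic zero, where our methods do not decide whether the coherent action is formal.

\subparagraph{Conventions.} Throughout, $k=\overline{\F}_p$, and $\Sigma$ is a closed connected oriented surface of genus $g\ge2$ with base point $x$ and fundamental group $\pi$. A modular category is a finite ribbon category with non-degenerate braiding; it need not be semisimple. Its unit is $I$. Complexes are graded homologically, and equivalences are quasi-isomorphisms. A hat denotes profinite completion. Finitely generated subgroups of $\mathrm{GL}_n(k)$ are finite, so finite-dimensional representations of mapping class groups extend to their profinite completions.

\section{Closed surfaces from surfaces with boundary}\label{secdescent}
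We first describe the coherent action for $\Sigma$ in terms of ordinary representations for surfaces with boundary. Both parts of the main result rest on this description.

\subsection{Recollections on the modular functor}
Choose pairwise disjoint closed disks $D_1,D_2,\dots$ in $\Sigma\setminus\{x\}$. For a non-empty finite set $S\subset\mathbb{N}$, let $\Sigma_S$ be the complement of the interiors of the $D_i$ with $i\in S$. Let $\Gamma_S$ be its mapping class group relative to the boundary. Filling in disks gives surjections $\Gamma_S\to\Gamma_{S'}$ for $S'\subset S$, and an exact sequence
\[
1\to\Pi_S\to\Gamma_S\to\Gamma\to1\ .
\]
Since the diffeomorphism groups involved have contractible components \cite{ee}, the space $B\Pi_S$ is, naturally in $S$, the space $\Conf_S$ of distinct points of $\Sigma$, indexed by $S$, each with a tangent direction. For $S=\{1,\dots,n\}$ we write $\Sigma_n$, $\Gamma_n$ and $\Pi_n$.

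From \cite[Sections~2.5 and 3]{sw} we use the following facts. The functor $\FF_\C$ assigns complexes to surfaces whose boundary components are labeled by projective objects. It is functorial for mapping classes and sewings, and these commute with each other.
\begin{itemize}
\item[(M1)] On a connected surface with non-empty boundary, $\FF_\C$ has homology only in degree zero, where it is Lyubashenko's modular functor $\bl$. In particular,
\[
\bl(\Sigma_n;X_1,\dots,X_n)=\C(I,X_1\otimes\dots\otimes X_n\otimes\F^{\otimes g})\ ,\qquad \F=\int^{Y\in\C}Y\otimes Y^\vee\ .
\]
A disk with incoming label $X$ is sent to $\C(X,I)$.
\item[(M2)] Excision: sewing two boundary components induces an equivalence from the homotopy coend over their common label to the value on the sewn surface.
\item[(M3)] The complex $\FF_\C(\Sigma)$ has finite-dimensional homology in each degree and none in negative degrees. The space $H_0:=H_0(\FF_\C(\Sigma))$ is non-zero.
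\end{itemize}
The groups that act are a central extension $\widetilde\Gamma$ of $\Gamma$, whose central generator acts by a fixed scalar, and the pullbacks $\widetilde\Gamma_S$ of this extension. After tensoring with $H_0^*$, all these actions become linear actions of $\Gamma$ and $\Gamma_S$.

\subsection{Systems and their realization}
\begin{definition}
A \emph{system} $B$ consists of complexes $B_S$ of $\Gamma_S$-modules, for all non-empty finite $S\subset\mathbb{N}$, and $\Gamma_S$-equivariant \emph{face maps} $B_S\to B_{S'}$ for $S'\subset S$, compatible with composition. Its \emph{realization} is
\[
|B|:=\hocolim_S\ k[\Gamma]\otimes^{\mathbb L}_{\Gamma_S}B_S\ \in D(\Gamma)\ .
\]
\end{definition}
A complex $Y$ of $\Gamma$-modules defines the constant system $Y_S=Y$. We use two variants of the definition. In the first, $\Gamma$ and $\Gamma_S$ are replaced by their central extensions. In the second, they are replaced by the mapping class groups $\Gamma^x$ and $\Gamma_S^x$ that fix $x$, and the realization is written $|B|^x\in D(\Gamma^x)$. For a system $B$ in the original sense, there is a natural map $|B|^x\to|B|$ in $D(\Gamma^x)$.

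The next lemma is a variant of the contractibility of the Ran space \cite{bd}.

\begin{lemma}\label{lemconst}
For a constant system, the natural map $|Y|\to Y$ is an equivalence. The same holds in both variants.
\end{lemma}

\begin{proof}
The underlying complex of $|Y|$ is $Y\otimes C_*(J)$, where $J=\hocolim_S\Conf_S$. We show that $J$ is weakly contractible. For $|-|^x$, replace $\Sigma$ by $\Sigma\setminus\{x\}$ in the argument.

A point of $J$ is a finitely supported probability vector $(t_i)_{i\in\mathbb N}$ together with a configuration indexed by its support. A map $f:S^m\to J$ involves only indices $i\le N$, for some $N$. Fix $0<\varepsilon<1/N$. Replacing $t_i$ by $\max(t_i-\varepsilon,0)$ and normalizing deforms $f$ to a map $f'$. Each point of $S^m$ has a neighborhood $O$ on which $f'$ lifts continuously to $\Delta^S\times\Conf_S$ for some $S$. After shrinking $O$, the configurations over $O$ all avoid a fixed non-empty open subset of $\Sigma$.

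Cover $S^m$ by finitely many such sets $O_1,\dots,O_r$, and choose a subordinate partition of unity $\rho_j$. Choose distinct points $y_j$ with tangent directions, such that $y_j$ is avoided over $O_j$, and give $y_j$ the index $N+j$. Linear interpolation of the weights is a homotopy from $f'$ to $\sum_j\rho_jy_j$. The latter map takes values in a simplex and is therefore null-homotopic.
\end{proof}

\subsection{The descent formula}
Let $P\to I$ be a projective resolution in $\C$. Denote by
\[
B^\C_S:=\bl(\Sigma_S;P,\dots,P)
\]
the total complex. Apply the augmentation $P\to I$ at the $i$-th boundary component and fill in $D_i$. This defines the face maps of a system $B^\C$ for the groups $\widetilde\Gamma_S$.

\begin{proposition}\label{propdescent}
The system $B^\C$ is connected to the constant system $\FF_\C(\Sigma)$ by a zigzag of equivalences. In particular, $\FF_\C(\Sigma)\simeq|B^\C|$, compatibly with the coherent actions.
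\end{proposition}

\begin{proof}
Consider the iterated homotopy coend over projective objects
\[
A_S:=\int_{\mathbb L}^{(X_i)_{i\in S}}\FF_\C(\Sigma_S;(X_i))\otimes\bigotimes_{i\in S}\FF_\C(D_i;X_i)\ .
\]
Sewing in disks gives maps $A_S\to A_{S'}$ and $A_S\to\FF_\C(\Sigma)$. Sewings commute with each other and with mapping classes. Thus $A$ is a system and maps to the constant system $\FF_\C(\Sigma)$. This map is an equivalence by (M2).

By (M1), replacing each factor in the bar construction by its zeroth homology gives an equivalence of systems $A_S\to\bl(\Sigma_S;P',\dots,P')$. Here $P'=\int_{\mathbb L}^X X\otimes\C(X,I)$ is the bar resolution of $I$, formed in the ind-completion of $\C$, and the face maps are induced by its augmentation. A chain map $P\to P'$ over $I$ is a homotopy equivalence, so it induces an equivalence from $B^\C$ to this system. The last assertion follows from Lemma~\ref{lemconst}.
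\end{proof}

\section{The main result}
In this section we state the main result and draw its consequences. The proof occupies Sections~\ref{seccong} and~\ref{secreal}.

\begin{theorem}[Main Theorem]\label{thmmain}\
\begin{enumerate}
\item[\textup{I.}] Assume $p\nmid2g-2$, and let $C$ be a congruence complex in non-negative degrees. There is a unimodular finite group scheme $G$ such that, for $\C=Z(\Rep G)$, the complex $C[1]$ is a direct summand of $\FF_\C(\Sigma)$ and of $\nF_\C$ in $D(\Gamma)$.
\item[\textup{II.}] For every $p$, every modular category $\C$ over $k$ and every $m$, the truncation $\tau_{\le m}\nF_\C$ is a direct summand of a congruence complex. Moreover, the restriction of $\nF_\C$ to a suitable congruence subgroup is equivalent to a complex with trivial action.
\end{enumerate}
\end{theorem}

We say that a finite object of $D(\Gamma)$ \emph{comes from a modular category} if one of its shifts is a direct summand of some $\nF_\C$. A finite summand of $\nF_\C$ is a summand of a truncation, so we obtain the classification:

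\begin{corollary}\label{corclass}
Assume $p\nmid2g-2$. A finite object of $D(\Gamma)$ comes from a modular category if and only if it is a direct summand of a congruence complex. \qed
\end{corollary}

\subsection{The $k$-invariants}
An object $Y$ of $D(\Gamma)$ with homology in non-negative degrees is \emph{formal} if it is equivalent to $\bigoplus_nH_n(Y)[n]$. Equivalently, each map $H_n(Y)[n]\to\tau_{\le n}Y$ has a retraction. This condition passes to direct summands.

\begin{corollary}\label{corkinv}
Assume $p\nmid2g-2$. Let $Q$ be a congruence quotient, $M$ a finite-dimensional $Q$-module and $c\in H^n(Q;M)$ with $n\ge2$. Then some conformal block has a summand whose homology is $k$ in degree $1$ and $M$ in degree $n$, and whose $k$-invariant is the image of $c$ in $H^n(\Gamma;M)$. For each $2\le n\le g$, this image can be non-zero. In particular, there are modular categories for which the coherent action on $CH(\C;M_{g-1})$ is not formal.
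\end{corollary}

\begin{proof}
Apply Part~I to the fiber of $c:k\to M[n]$. For a non-zero example, take $Q=\mathrm{Sp}_{2g}(\F_p)$. The Dehn twists along $g$ disjoint, homologically independent curves generate $\Z^g\subset\Gamma$, with image $E\cong(\Z/p)^g$ in $Q$. Let $M$ be coinduced from the trivial $E$-module. Let $c$ correspond under Shapiro's lemma to the product of $n$ coordinate classes in $H^1(E;k)$. Restricting $c$ to $\Z^g$ and applying the evaluation $M\to k$ gives the product of $n$ coordinate classes in $H^*(\Z^g;k)$, which is non-zero.
\end{proof}

\subsection{When all coherent actions occur}
The group $\Gamma$ has the \emph{congruence subgroup property} if all its subgroups of finite index are congruence subgroups. It is \emph{good at $p$} if $H^*(\widehat\Gamma;M)\to H^*(\Gamma;M)$ is bijective for all finite $\F_p[\Gamma]$-modules $M$. Equivalently, every class of positive degree with such coefficients dies on a subgroup of finite index \cite[Section~I.2.6]{serre}.

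\begin{corollary}\label{corall}
Assume $p\nmid2g-2$. Every finite object of $D(\Gamma)$ comes from a modular category if and only if $\Gamma$ has the congruence subgroup property and is good at $p$. In particular, every finite object comes from a modular category if $g=2$ and $p$ is odd.
\end{corollary}

\begin{proof}
If both properties hold, then all finite-dimensional representations factor through congruence quotients, and all Ext classes between them are inflated from congruence quotients. By induction along the Postnikov tower, every finite object is equivalent to a congruence complex.

Conversely, suppose that every finite object is a summand of a congruence complex. Applied to the regular representation of a finite quotient, this shows that the quotient is a congruence quotient. Applied to the fiber of a class $k\to M[n]$ with $n\ge2$, it shows that the fiber becomes formal on a congruence subgroup, so the class dies there. Classes of degree one always die on a subgroup of finite index.

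In genus two, the congruence subgroup property is due to Boggi \cite{bog1}, with the closed case following from \eqref{eqnbirman} below. The group has a subgroup of finite index that is an iterated extension of finitely generated free groups, so it is good.
\end{proof}

\section{The congruence property}\label{seccong}
This section proves Part~II. We study the congruence kernel on surfaces with boundary and then apply the descent formula.

\subsection{Congruence kernels}
Let $\Gamma^{(n)}$ be the pure mapping class group of $\Sigma$ with $n\ge0$ punctures, and let $\pi_{(n)}$ be the fundamental group of the punctured surface. Write $\check\Gamma^{(n)}$ for the image of $\widehat\Gamma^{(n)}\to\Out(\widehat\pi_{(n)})$ and $\K^{(n)}$ for the kernel. We abbreviate $\check\Gamma=\check\Gamma^{(0)}$ and $\K=\K^{(0)}$. The congruence subgroups of $\Gamma$ are the preimages of the open subgroups of $\check\Gamma$. We use the profinite and procongruence Birman sequences
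\begin{equation}\label{eqnbirman}
1\to\widehat\pi_{(n)}\to\widehat\Gamma^{(n+1)}\to\widehat\Gamma^{(n)}\to1\ ,\qquad
1\to\widehat\pi_{(n)}\to\check\Gamma^{(n+1)}\to\check\Gamma^{(n)}\to1\ ,
\end{equation}
which are exact for all $n\ge0$, see \cite[Section~3]{bog2} and \cite{hm}. They show that forgetting the punctures gives isomorphisms $\K^{(n)}\cong\K$.

Choose a base point $b_i$ on each boundary component of $\Sigma_S$. Let $\K_S\subset\widehat\Gamma_S$ be the kernel of the action on the profinite fundamental groupoid with these base points, and put $\check\Gamma_S=\widehat\Gamma_S/\K_S$.

\begin{lemma}\label{lemkernel}
The map $\widehat\Gamma_S\to\widehat\Gamma$ restricts to an isomorphism $\K_S\cong\K$, and there are exact sequences
\[
1\to\widehat\Pi_S\to\check\Gamma_S\to\check\Gamma\to1\ ,
\]
compatible with filling in disks. The subgroups $\K_S$ and $\widehat\Pi_S$ of $\widehat\Gamma_S$ commute. The homomorphism $\Gamma_1\to\Gamma_S$ obtained by gluing a surface of genus zero to $\Sigma_1$ maps $\K_1$ onto $\K_S$.
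\end{lemma}

\begin{proof}
Put $n=|S|$. The group $\widehat\pi_1(\Sigma_S,b_i)$ is free profinite and has trivial center. The boundary loop $z_i$ generates a closed subgroup isomorphic to $\widehat\Z$, which is the centralizer of $z_i$ \cite[Proposition~1.2]{moc}. On this group, the $i$-th boundary twist acts by conjugation with $z_i^{\pm1}$, and the other boundary twists act trivially. Hence the boundary twists give a subgroup $\widehat\Z^S\subset\widehat\Gamma_S$ which meets $\K_S$ trivially. The quotient by it is $\widehat\Gamma^{(n)}$, so $\K_S\to\K^{(n)}$ is injective.

For surjectivity, lift an element of $\K^{(n)}$ to $f\in\widehat\Gamma_S$. On each $\widehat\pi_1(\Sigma_S,b_i)$, the element $f$ acts by an inner automorphism fixing $z_i$. After multiplying $f$ by boundary twists, we may assume that it acts trivially on all these groups. For a path $\delta$ between two base points, $f(\delta)\delta^{-1}$ is then central and hence trivial. So $f\in\K_S$, and $\K_S\cong\K^{(n)}\cong\K$.

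The group $\Pi_S$ is an iterated extension of $\Z^S$ and the groups $\pi_{(j)}$ with $j<n$. By the above and \eqref{eqnbirman}, their completions embed in the corresponding quotients of $\widehat\Gamma_S$. Since completion is right exact, $\widehat\Pi_S$ embeds in $\widehat\Gamma_S$ as the kernel of the map to $\widehat\Gamma$. This gives the exact sequence. The normal subgroups $\K_S$ and $\widehat\Pi_S$ intersect trivially, so they commute. Finally, $\K_1$ is mapped into $\K_S$ by van Kampen's theorem, and onto it because both groups map isomorphically to $\K$.
\end{proof}

\subsection{The action on blocks with boundary}
We recall some facts from \cite{lyu,kl}. The coend $\F$ is a Hopf algebra in $\C$ with coproduct $\Delta$, unit $\eta$ and counit $\epsilon$. It has an integral $\Lambda:I\to\F$, and $\Delta\Lambda$ is a non-degenerate copairing. The group $\widetilde\Gamma_1$ acts on $\bl(\Sigma_1;X)$ through automorphisms of $\F^{\otimes g}$. Up to scalars, these include the braiding $c_{\F,\F^{\otimes(g-1)}}$ and the automorphism $\mathbb S\otimes\id$, where the $S$-transformation $\mathbb S$ satisfies $\mathbb S\eta=\Lambda$.

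The double braiding of $X$ with the leg $Y$ of $\F=\int^YY\otimes Y^\vee$ defines an automorphism $\mu_X$ of $X\otimes\F$. With $a_X=(\id\otimes\epsilon)\mu_X$, we have
\begin{equation}\label{eqnmu}
\mu_X=(a_X\otimes\id)(\id\otimes\Delta)\ .
\end{equation}
The maps $a_X$ assemble to the Drinfeld map $\F\to\int_XX^\vee\otimes X$, which is invertible because $\C$ is modular \cite{shi}.

The following proof detects scalars through their commutation with operators attached to curves. This idea goes back to the proofs of asymptotic faithfulness \cite{and,fww}; for factorizable Hopf algebras, compare \cite{faitg}.

\begin{proposition}\label{propscalar}
For all projective labels, $\K_S$ acts trivially on $\bl(\Sigma_S;(X_i))\otimes H_0^*$.
\end{proposition}

\begin{proof}
By the last statement of Lemma~\ref{lemkernel}, it suffices to treat $\K_1$. An element of $\K_1$ acts as $\phi\otimes(\phi_0^{-1})^*$, where $\phi\in\Aut(\F^{\otimes g})$ and $\phi_0\in\Aut(H_0)$ come from one element of $\widetilde\Gamma_1$. By Proposition~\ref{propdescent}, $H_0$ is an equivariant quotient of $\bl(\Sigma_1;P_0)$. So if $\phi$ is a scalar, then $\phi_0$ is the same scalar.

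Let $N$ be the group of all $\phi$ that arise in this way, together with their scalar multiples. It is normalized by $\widetilde\Gamma_1$. We have to show that $N=k^\times$. Put $M=\F^{\otimes(g-1)}$.
\begin{enumerate}
\item[(i)] \emph{Every $\phi\in N$ is an endomorphism of the left $\F$-comodule $\F\otimes M$.} Glue a pair of pants to $\Sigma_1$ to obtain $\bl(\Sigma_2;X',X)=\C(I,X'\otimes X\otimes\F\otimes M)$. Let $\gamma$ be the cut of the first handle. Let $\gamma'$ be the curve that bounds a pair of pants with $\gamma$ and the boundary component $\partial$ labeled by $X$. The product of Dehn twists $T_{\gamma'}T_\gamma^{-1}T_\partial^{-1}$ lies in $\Pi_2$. Since $\theta_{X\otimes Y}(\theta_X\otimes\theta_Y)^{-1}$ is the double braiding, this product acts by $\mu_X^{\pm1}$, up to a scalar.

By Lemma~\ref{lemkernel}, it commutes with the action of $\phi$. The functors $\C(I,X'\otimes-)$ for projective $X'$ are jointly faithful. So $\id_X\otimes\phi$ commutes with $\mu_X\otimes\id_M$ for projective $X$, and then for all $X$ by passing to quotients. By \eqref{eqnmu}, the morphism
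\[
\kappa=(\Delta\otimes\id)\phi-(\id\otimes\phi)(\Delta\otimes\id)
\]
satisfies $(a_X\otimes\id)(\id_X\otimes\kappa)=0$ for all $X$. Invertibility of the Drinfeld map gives $\kappa=0$.

\item[(ii)] \emph{Every $\phi\in N$ has the form $\id_\F\otimes\psi$.} The conjugate $(\mathbb S^{-1}\otimes\id)\phi(\mathbb S\otimes\id)$ lies in $N$. By (i), it preserves the coinvariants $\eta\otimes\id:M\to\F\otimes M$, on which it acts by some $\psi$. Hence $\phi(\Lambda\otimes\id)=\Lambda\otimes\psi$. The comodule map $\lambda=\phi-\id\otimes\psi$ therefore satisfies
\[
(\id\otimes\lambda)(\Delta\Lambda\otimes\id)=(\Delta\otimes\id)\lambda(\Lambda\otimes\id)=0\ .
\]
As $\Delta\Lambda$ is non-degenerate, $\lambda=0$.

\item[(iii)] Suppose that all elements of $N$ have the form $\id_{\F^{\otimes j}}\otimes\psi$, where $1\le j<g$. Conjugating such an element by $c_{\F,M}$ gives $\id_{\F^{\otimes(j-1)}}\otimes\psi\otimes\id_\F\in N$. So $\psi\otimes\id_\F=\id_\F\otimes\chi$ for some $\chi$. Composing with $\eta$ and $\epsilon$ in the last factor shows $\psi=\id_\F\otimes\chi'$ for some $\chi'$. By induction on $j$, starting from (ii), all elements of $N$ are scalars. \qedhere
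\end{enumerate}
\end{proof}

\subsection{Proof of Part II}
Write $Y=\nF_\C$ and $B_S=B_S^\C\otimes H_0^*$, so that $Y\simeq|B|$. By Proposition~\ref{propscalar}, each $B_S$ is a non-negatively graded complex of finite-dimensional \emph{smooth} $\check\Gamma_S$-modules, meaning that all stabilizers are open.

The group $\Pi_S$ is an iterated extension of finitely generated free groups, a free abelian group of finite rank and a surface group. It therefore has a finite classifying space and is good \cite[Section~I.2.6]{serre}. We will also use the following observation:
\begin{itemize}
\item[$(*)$] A bounded complex of smooth modules with finite-dimensional homology has a quasi-isomorphic finite-dimensional subcomplex.
\end{itemize}
Indeed, smooth modules are unions of finite-dimensional submodules. Start with a finite-dimensional subcomplex that surjects on homology, and enlarge it, from the lowest degree upwards, to kill the kernel.

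\subparagraph{Truncations.}
Let $Y_N$ be the homotopy colimit defining $|B|$, restricted to $S\subset\{1,\dots,N\}$. Its homology is finite-dimensional in each degree. Its dual is the finite homotopy limit of the complexes of homogeneous cochains $\operatorname{Map}(\Gamma_S^{\bullet+1},B_S^*)^{\Pi_S}$. Restriction of continuous cochains gives maps
\[
\operatorname{Map}_{\mathrm{cts}}(\check\Gamma_S^{\bullet+1},B_S^*)^{\widehat\Pi_S}\longrightarrow\operatorname{Map}(\Gamma_S^{\bullet+1},B_S^*)^{\Pi_S}\ ,
\]
which are $\Gamma$-equivariant and natural in $S$. By Lemma~\ref{lemkernel}, the source is a complex of smooth $\check\Gamma$-modules computing the continuous cohomology of $\widehat\Pi_S$. By goodness, these maps are equivalences. Hence $Y_N^*$ is equivalent to a complex of smooth $\check\Gamma$-modules. By $(*)$, each $\tau_{\le m}Y_N$ is equivalent to a congruence complex.

Now $\tau_{\le m}Y$ is the sequential homotopy colimit of the $\tau_{\le m}Y_N$. It is finite, and $\Gamma$ is of type $FP_\infty$. Therefore $\Hom_{D(\Gamma)}(\tau_{\le m}Y,-)$ commutes with sequential homotopy colimits of complexes with homology in degrees $0,\dots,m$. So the identity of $\tau_{\le m}Y$ factors through some $\tau_{\le m}Y_N$. This proves the first assertion.

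\subparagraph{Triviality on a congruence subgroup.}
The group $\check\Gamma_1$ acts on all terms of $B_1$ through its action on $\F^{\otimes g}\otimes H_0^*$. So an open subgroup $\check L\subset\check\Gamma_1$ acts trivially on $B_1$. Let $L\subset\Gamma_1$ be its preimage. The image $\Gamma''\subset\Gamma$ of $L$ is the preimage of the image of $\check L$ in $\check\Gamma$, because $\Pi_1$ is dense in $\widehat\Pi_1$. Thus $\Gamma''$ is a congruence subgroup.

Let $Y_0$ be the complex $B_1$ with trivial action. Proposition~\ref{propdescent} gives an equivalence $Y_0\to Y$ in $D(L)$. By adjunction, we obtain a map in $D(\Gamma'')$,
\[
Y_0\otimes W\longrightarrow Y\ ,\qquad W:=k[\Gamma'']\otimes^{\mathbb L}_Lk\ .
\]
The underlying complex of $W$ is $C_*(L\cap\Pi_1)$, which has finite-dimensional total homology. The cochain comparison above, applied to $L$ and $\check L$, and $(*)$ show that $W$ is equivalent to a finite-dimensional complex on which a congruence subgroup $\Gamma'\subset\Gamma''$ acts trivially. Over $\Gamma'$, the class of a point thus lifts to a map $k\to W$. The composite $Y_0\to Y_0\otimes W\to Y$ in $D(\Gamma')$ induces the original isomorphism on homology, so it is an equivalence. \qed

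\section{Realization of congruence complexes}\label{secreal}
This section proves Part~I. We assume $p\nmid2g-2$, so that $p$ is odd.

\subsection{Blocks of Drinfeld doubles}
Let $G$ be a finite group scheme with unimodular group algebra. The center $\C=Z(\Rep G)$ is the category of conjugation equivariant coherent sheaves on $G$. It is modular \cite{shirib}, and its unit is the skyscraper sheaf $k$ at the identity.

Let $\Loc_G(\Sigma_S)$ be the stack of $G$-local systems on $\Sigma_S$. It has the form $G^\ell/G$, where $\ell$ is the rank of $\pi_1(\Sigma_S)$. Restriction to the $i$-th boundary circle gives a map $\partial_i:\Loc_G(\Sigma_S)\to G/G$. For finite groups, the next statement is familiar, see \cite{lmss2}.

\begin{proposition}\label{propgauge}
The modular functor of $Z(\Rep G)$ is anomaly-free. For projective labels there are natural isomorphisms
\[
\bl(\Sigma_S;(X_i))\cong H^0\Big(\Loc_G(\Sigma_S),\bigotimes_{i\in S}\partial_i^*X_i\Big)\ .
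\]
Mapping classes act on the right hand side through their action on local systems. Filling in $D_i$ along a map $X_i\to k$ is restriction to $\Loc_G(\Sigma_{S\setminus\{i\}})$.
\end{proposition}

\begin{proof}
By the main theorem of \cite{mswy}, Lyubashenko's modular functor for the center of a pivotal finite tensor category is equivalent to the string-net modular functor of its projective objects, and it is anomaly-free. Every projective object of $\C$ is a summand of some $\OO(G)\otimes W$ with $W\in\Rep G$ projective. The block with labels $\OO(G)\otimes W_i$ is the space of string-nets having one leg, labeled by $W_i$, on the $i$-th boundary component.

Evaluate such a net on a local system, using parallel transport along the edges and the given morphisms at the vertices. This yields a section of $\bigotimes_i\partial_i^*(\OO(G)\otimes W_i)$. Evaluation commutes with diffeomorphisms and with gluing. In particular, it commutes with gluing annuli, which gives naturality in the labels, and with gluing disks.

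To see that evaluation is bijective, cut $\Sigma_S$ along $\ell$ arcs into a disk. By excision for string-nets, the source becomes
\[
\int^{V_1,\dots,V_\ell}\Hom_G\Big(k,\bigotimes_iW_i\otimes\bigotimes_{j=1}^\ell V_j\otimes V_j^*\Big)\ ,
\]
with the $V_j$ projective. Evaluation is given by matrix coefficients. These identify $\int^VV\otimes V^*$ with $\OO(G)$, and hence the above coend with $(\bigotimes_iW_i\otimes\OO(G^\ell))^G$. This is the space of sections.
\end{proof}

\subsection{A group scheme attached to a complex}
Let $C=(C_r\xrightarrow{d}\cdots\xrightarrow{d}C_0)$ be a complex of finite-dimensional representations of a congruence quotient $Q$.

\subparagraph{A rigid covering.}
After enlarging $Q$, we may assume that it is the image of $\Gamma$ in $\Out(F)$ for a finite characteristic quotient $F$ of $\pi$ \emph{with trivial center}. To see this, start from any non-trivial finite characteristic quotient $F_0=\pi/N$, and choose a prime $q\nmid|F_0|$. The Chevalley--Weil formula gives $H_1(N;\F_q)\cong\F_q^2\oplus\F_q[F_0]^{2g-2}$. Its quotient $V$ by the invariants is a faithful $F_0$-module without non-zero invariants. The resulting extension $F$ of $F_0$ by $V$ is a characteristic quotient of $\pi$ with trivial center.

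Let $H\subset\Aut(F)$ be the image of $\Gamma^x$. It contains $F$ as the normal subgroup of inner automorphisms, $H/F=Q$, and the centralizer of $F$ in $H$ is trivial. Let $\mathcal P$ be the principal $H$-bundle over $\Sigma$ with monodromy $\pi\to F\subset H$. Then $\mathcal P$ has no non-trivial automorphisms, and its isomorphism class is fixed by $\Gamma$. So every diffeomorphism lifts uniquely to $\mathcal P$. The $Q$-bundle $\mathcal P/F$ is trivial, and the lift acts on it through $\Gamma\to Q$. The same holds over each $\Sigma_S$.

\subparagraph{A nilpotent Lie algebra.}
Define
\[
\uu:=\bigoplus_{i=0}^rC_i\ \oplus\ \bigoplus_{i=1}^rke_i\ \oplus\ k_\chi\ ,\qquad[e_i,c]=-[c,e_i]:=dc\quad\text{for }c\in C_i\ ,
\]
with all other brackets zero. The group $Q$ fixes the $e_i$. It acts on the line $k_\chi$ by the character $\chi$ that makes $\det\uu$ trivial. Since $d^2=0$, all double brackets vanish. So $\uu$ is a Lie algebra with $Q$-action, and since $p\ge3$, it is restricted with zero $p$-map.

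Let $U$ be the infinitesimal group scheme whose group algebra is the restricted enveloping algebra $u(\uu)$. Put
\[
G:=U\rtimes H\ ,
\]
where $H$ acts through $Q$. The algebra $u(\uu)$ is local, so its integral $\Lambda_U$ is two-sided. The group $Q$ acts on $\Lambda_U$ by $(\det\uu)^{p-1}=1$. Hence $\Lambda_U\sum_{h\in H}h$ is a two-sided integral, and $G$ is unimodular.

Choose a resolution $R\to k$ by finite-dimensional projective $U\rtimes Q$-modules. We regard
\[
T:=R^U
\]
as a complex of $\Gamma$-modules through $Q$.

\begin{lemma}\label{lemweight}
Both $k$ and $C[1]$ are direct summands of $T$ in $D(\Gamma)$.
\end{lemma}

\begin{proof}
Multiplication by $\Lambda_U$ identifies the coinvariants $R_U$ with $R^U$, compatibly with $Q$. So $T$ is $Q$-equivariantly equivalent to the bar complex of $u(\uu)$. Grade $\uu$ by the lattice with basis $\varepsilon_0,\dots,\varepsilon_{r+1}$, giving
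\[
e_i\ \text{ the weight }\varepsilon_i\ ,\qquad C_i\ \text{ the weight }\varepsilon_0+\varepsilon_{i+1}+\dots+\varepsilon_r\ ,\qquad k_\chi\ \text{ the weight }\varepsilon_{r+1}\ .
\]
The bracket and the $Q$-action respect this grading. Hence the bar complex is the direct sum of its weight spaces. The space of weight zero is $k$.

Consider the weight $\beta=\varepsilon_0+\dots+\varepsilon_r$. The kernel of the map from the universal enveloping algebra to $u(\uu)$ lies in weights having some coordinate at least $p$. So the bar complexes of the two algebras agree in weight $\beta$. Antisymmetrization is a natural equivalence from the Chevalley--Eilenberg complex $\Lambda^*\uu$ to the bar complex of the universal enveloping algebra.

In weight $\beta$, the degree $i+1$ part of $\Lambda^*\uu$ is $e_1\wedge\dots\wedge e_i\wedge C_i$. The differential sends $e_1\wedge\dots\wedge e_i\wedge c$ to $\pm\, e_1\wedge\dots\wedge e_{i-1}\wedge dc$. This complex is isomorphic to $C[1]$.
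\end{proof}

It remains to split off $T$ from the conformal block of $\C=Z(\Rep G)$.

\subsection{A summand of the conformal block}
Let $K\to k$ be the bar resolution of the skyscraper sheaf at $1\in U$ by free $\OO(U)$-modules. Its terms are $K_j=\OO(U)\otimes\OO(U)_+^{\otimes j}$, where $\OO(U)_+$ is the augmentation ideal. It is $U\rtimes Q$-equivariant, and the identity of $K_0=\OO(U)$ is a chain map $\OO(U)\to K$. Write $\mathrm{ev}_x:\Loc_U(\Sigma_S)\to BU$ for the fiber at $x$.

For $X\in\{K,K\otimes R\}$ and $W\in\{k,R\}$, put
\[
\Psi_S(X,W):=H^0\Big(\Loc_U(\Sigma_S),\ \bigotimes_{i\in S}\partial_i^*X\otimes\mathrm{ev}_x^*W\Big)\ ,
\]
with sections taken termwise. The group $\Gamma_S^x$ acts by its geometric action, combined with the action of $Q$ on $U$, $X$ and $W$. The augmentation $X\to k$ and restriction define face maps. For $W=k$, the action factors through $\Gamma_S$. In particular, $B:=\Psi(K\otimes R,k)$ is a system in the original sense.

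We will use the following fact several times. The complex $\Psi_S(X,W)$ consists of the $U$-invariants in a non-negatively graded complex of equivariant vector bundles on the affine scheme $U^\ell$. If a factor $R$ is present, all terms are projective $U$-modules. A quasi-isomorphism between two such complexes of projectives is a homotopy equivalence, and so induces an equivalence on invariants.

\begin{lemma}\label{lemsummand}
The realization $|B|$ is a direct summand of $\FF_\C(\Sigma)$ in $D(\Gamma)$.
\end{lemma}

\begin{proof}
Choose a resolution $R'\to k$ by projective $G$-modules and a $G$-equivariant chain map $R'\to R$ over $k$. Regard $K$ as a complex of sheaves on $G$, supported on the identity component $U$. The terms of $P=K\otimes R'$ are summands of objects $\OO(G)\otimes W$ with $W$ projective. So $P$ is a projective resolution of the unit of $\C$. We use it to define $B^\C$, and we compute $B^\C$ by Proposition~\ref{propgauge}.

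The local systems whose associated $H$-bundle is isomorphic to $\mathcal P$ form an open and closed substack of $\Loc_G(\Sigma_S)$. These substacks and their complements are preserved by mapping classes and by the restrictions defining the face maps. They therefore cut out a direct summand $B^\circ$ of the system $B^\C$.

Since $\mathcal P$ has no automorphisms, this substack classifies torsors for the local system of group schemes $\mathcal P\times_HU=(\mathcal P/F)\times_QU$. That local system is constant, so the substack is $\Loc_U(\Sigma_S)$. A mapping class acts on it geometrically and through its lift to $\mathcal P/F$, that is, through $\Gamma\to Q$. The same description applies to the coefficients $K\otimes R$, on which $G$ acts through $U\rtimes Q$.

Hence $R'\to R$ induces a map of systems $B^\circ\to B$. It is an equivalence because both $R'$ and $R$ are projective over $U$. The claim follows from Proposition~\ref{propdescent}.
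\end{proof}

\subsection{Evaluation at a point and the transfer}
\begin{lemma}\label{lemsection}
There are maps $\rho:|B|\to T$ in $D(\Gamma)$ and $\sigma:T\to|B|$ in $D(\Gamma^x)$ with $\rho\sigma=\id$ in $D(\Gamma^x)$.
\end{lemma}

\begin{proof}
Consider the following diagram of systems for the groups $\Gamma_S^x$:
\[
\begin{tikzcd}
\Psi_S(K\otimes R,k)\ar[d]&\Psi_S(K\otimes R,R)\ar[l,"\simeq"']\ar[r,"\simeq"]\ar[d]&\Psi_S(K,R)\ar[d]&T\ar[l,"\iota"']\ar[dl,"\id"]\\
(R^{\otimes S})^U&(R^{\otimes S}\otimes R)^U\ar[l,"\simeq"']\ar[r,"\simeq"]&T&
\end{tikzcd}
\]
The maps marked $\simeq$ are induced by $R\to k$. They are equivalences because a factor $R$ remains in each target. The vertical maps restrict to the trivial local system $BU\to\Loc_U(\Sigma_S)$ and apply the augmentation of $K$. The map $\iota$ pulls back a section along $\mathrm{ev}_x$ and tensors it with the section $1$ of each $\partial_i^*K_0$. All these maps are equivariant and commute with the face maps, and the diagram commutes.

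The bottom row and the left vertical map are defined over the groups $\Gamma_S$. Applying $|-|$ to them and using Lemma~\ref{lemconst} defines $\rho$. Applying $|-|^x$ to the top row, using Lemma~\ref{lemconst} and composing with $|B|^x\to|B|$ defines $\sigma$. Commutativity of the diagram and naturality of $|-|^x\to|-|$ give $\rho\sigma=\id$.
\end{proof}

\begin{proof}[Proof of Part I of Theorem~\ref{thmmain}]
Let $j:B\Gamma^x\to B\Gamma$ be the universal surface bundle, and $j_!$ the left adjoint of the restriction $j^*$. Then $j_!j^*Y\simeq Y\otimes C_*(\Sigma)$ for $Y\in D(\Gamma)$. The fundamental class is a map $k[2]\to C_*(\Sigma)$ in $D(\Gamma)$. Capping it with the vertical Euler class gives $t:k\to C_*(\Sigma)$, whose composite with the augmentation is multiplication by $2-2g$. By Lemma~\ref{lemsection} and naturality of the counit $j_!j^*\to\id$, the composite
\[
T\xrightarrow{\ \id\otimes t\ }j_!j^*T\xrightarrow{\ j_!\sigma\ }j_!j^*|B|\longrightarrow|B|\xrightarrow{\ \rho\ }T
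\]
is multiplication by $2-2g$, which is invertible in $k$. So $T$ is a direct summand of $|B|$ in $D(\Gamma)$.

By Lemmas~\ref{lemweight} and~\ref{lemsummand}, both $C[1]$ and $k$ are summands of $\FF_\C(\Sigma)$. In particular, $k$ is a summand of $H_0^*$. So $\FF_\C(\Sigma)$, and with it $C[1]$, is a summand of $\nF_\C$.
\end{proof}

\begin{remark}
The modular category in Part~I depends on $C$ and on the genus. Part~II shows that the dependence on $C$ cannot be avoided: for a fixed category, a single congruence subgroup acts trivially on the homology of all summands of the normalized block.
\end{remark}

\end{document}
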